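\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\def\E{{\cal E}}
\def\H{{\cal H}}
\def\tr{\mathrm{tr}\,}
\def\HS{\mathrm{HS}}
\def\dist{\mathrm{dist}}
\def\qed{\hfill$\square$\medskip}
\begin{document}

\title{The Cost of a Change of Topology\\ at the Planck Length}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two fuzzy surfaces with $n$ cells can be placed on the same matrix algebra
in many ways. It is shown that if their genera differ then the action of the
coordinates of one, computed in the geometry of the other, is at least of
order $\log n$ for every identification. An identification which attains this
order is constructed for every pair of genera. If the genera agree the action
can be kept bounded.
\end{abstract}

\section{Motivation and notation}

Wheeler~\cite{Whe} suggested that the topology of space may fluctuate at the
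Planck scale. Madore and Saeger~\cite{MS} gave a finite model of this idea. A
fuzzy sphere and a fuzzy torus with $n$ cells have the same algebra $M_n$ and
differ in the action which they assign to a scalar field. One can therefore
pass from one to the other by interpolating between the actions. The model
rests on the assertion that a generic field of finite action for one genus has
infinite action for any other. They supported this with an example, a
coordinate of the sphere whose action on the torus is of order $n$, and they
conjectured an extension to higher genera.

The example depends on how the two copies of $M_n$ are identified, and this
can be changed by any unitary matrix. We shall find the order of the smallest
action which can be obtained in this way. Let $X^a$ and $Y^i$ be the
$n\times n$ coordinate matrices of two fuzzy surfaces, as defined in
Section~2.1. For a unitary $U$ set
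$$
\E_n(U)=n\sum_{a,i}\big\|[UX^aU^*,Y^i]\big\|_\HS^2 .          \eqno(1.1)
$$
This is the action of the coordinates of either surface in the geometry of the
other.

\begin{theorem}
Let the two surfaces have genera $h$ and $h'$. If $h=h'$ then
$\min_U\E_n(U)$ is bounded. If $h\neq h'$ there are constants $c,C>0$ such
that for all large $n$
$$
c\log n\le\min_U\E_n(U)\le C\log n .                           \eqno(1.2)
$$
\end{theorem}

The assertion of~\cite{MS} thus holds for all genera and all identifications,
but the unavoidable cost of a transition is $\log n$ rather than $n$.

Fuzzy surfaces of every genus are provided by Toeplitz
quantization~\cite{BMS}, and their Laplacians are discussed by Adachi
{\it et al.}~\cite{AIKM}. Families of matrices which pass from a sphere to a
torus have been studied by Gratus~\cite{Gra}, Arnlind {\it et al.}~\cite{ABHHS}
and Berenstein and Dzienkowski~\cite{BD}. Shimada~\cite{Shi} and
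Polterovich~\cite{Pol} showed how topology can be read from a given
quantization. Charles~\cite{Cha} and Ioos {\it et al.}~\cite{IKP} proved
unitary equivalences between quantizations of one manifold, and our case
$h=h'$ is a consequence of~\cite{Cha}. We know of no earlier form of either
inequality in (1.2).

The lower bound has a classical antecedent in the theorem of Iwaniec and
\v{S}ver\'ak~\cite{IS}, by which a planar map with unit Jacobian and finite
Dirichlet energy is open and discrete. Our proof borrows the definition of a
degree by smoothing from Brezis and Nirenberg~\cite{BN} and the estimate of a
Jacobian by an $H^{1/2}$ norm from~\cite{BNg}. The upper bound quantizes a
standard object of symplectic topology, the Liouville flow which contracts a
punctured surface onto a graph~\cite{CE}.

In Section~2 we define the surfaces, treat equal genera and prove the lower
bound. In Section~3 we construct the identification which gives the upper
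bound. Section~4 contains a remark on $D$-branes.

We write $\|A\|$ for the operator norm, $\|A\|_\HS$ for the Hilbert--Schmidt
norm, $\tr=n^{-1}\mathrm{Tr}$ and $\|A\|_2^2=\tr A^*A$. The $C^K$ norm of a
function is $|f|_K$, where $K$ is a large integer which may be increased a
finite number of times. Constants implied by $\lesssim$ and $O$ do not depend
on the size of the matrices. A term is negligible if it is smaller than every
inverse power of that size.

\section{Topology of fuzzy surfaces}

\subsection{Arbitrary genus}

Let $\Sigma$ be a compact connected Riemann surface of genus $h$ with a
K\"ahler form $\omega$ of total area $2\pi$. Set $\mu=\omega/2\pi$ and
$\{f,g\}\,\omega=df\wedge dg$. Choose hermitian holomorphic line bundles $L$,
of curvature $-i\omega$, and $L_0$, of degree $h-1$. For large $n$ the space
$\H_n$ of holomorphic sections of $L^n\otimes L_0$ has dimension $n$. The
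Toeplitz operator $T(f)=T_n(f)$ is multiplication by $f$ followed by orthogonal
projection onto $\H_n$. Choose finally a smooth embedding
$x:\Sigma\to{\mathbb R}^d$ and set $X^a=T(x^a)$. We call these data a fuzzy
surface. The action of a matrix $A$ is
$$
S(A)=n^2\sum_a\|[X^a,A]\|_2^2 .                                \eqno(2.1.1)
$$
We denote the second surface by primes and its embedding by $y$, so that
$$
\E_n(U)=\sum_aS'(UX^aU^*)=\sum_iS(U^*Y^iU).
$$

For the round sphere the $X^a$ are $2/(n+1)$ times the spin matrices. For the
flat torus in ${\mathbb R}^4$ they are the real and imaginary parts of the
clock and shift matrices, up to factors of modulus $1+O(1/n)$. We use (2.1.1)
in place of the torus Laplacian of~\cite{MS}, which is built from derivations
with discontinuous limits. If the clock matrix and the third spin matrix are
diagonal together, as in~\cite{MS}, the corner element of the shift matrix
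again makes $\E_n$ of order $n$.

We need the following known facts~\cite{BMS,MM}. There are bidifferential
operators $c_r$ such that for each $l$
$$
T(f)T(g)=\sum_{r<l}n^{-r}T(c_r(f,g))+O(n^{-l}|f|_K|g|_K).      \eqno(2.1.2)
$$
Here $c_0(f,g)=fg$, and $c_1(f,g)=-\partial_zf\,\partial_{\bar z}g$ at a point
where $\omega=i\,dz\wedge d\bar z$. In particular
$$
in[T(f),T(g)]=T(\{f,g\})+O(n^{-1}|f|_K|g|_K).                  \eqno(2.1.3)
$$
The expansion (2.1.2) also holds, with covariant derivatives, when $L_0$ is a
vector bundle and $f,g$ are endomorphisms of it.

Let $k_p\in\H_n$ be a unit vector orthogonal to the sections which vanish at
$p$, and let $P_p$ be the projector onto it. The symbol of $A$ is
$\tilde A(p)=\langle k_p,Ak_p\rangle$. Then
$$
T(f)=n\int f(p)P_p\,\rho_n(p)\,d\mu(p),                        \eqno(2.1.4)
$$
with $\rho_n=1+O(1/n)$ in $C^\infty$. The map $p\mapsto P_p$ pulls the
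Fubini--Study form back to $n\omega+O(1)$, so $\|dP_p\|\lesssim\sqrt n$. With
$z$ as above,
$$
\widetilde{T(f)}=f+n^{-1}\partial_z\partial_{\bar z}f+O(n^{-2}|f|_K).
                                                               \eqno(2.1.5)
$$
The dependence of the remainders on $C^K$ norms follows from the expansions
for fixed symbols by the Banach--Steinhaus theorem; see also~\cite{BMMP}.
From (2.1.4) and $T(f)^*T(f)\le T(|f|^2)$ we have
$$
\tr AT(f)=\int\tilde Af\rho_n\,d\mu,\quad
\int\|Ak_p\|^2d\mu\lesssim\|A\|_2^2,\quad
\|T(f)\|_2\lesssim\|f\|_{L^2}.                                 \eqno(2.1.6)
$$

\subsection{Equal genera}

\begin{lemma}
For every smooth $f$ and every matrix $A$,
$$
n\|[T(f),A]\|_2\lesssim|f|_K\big(S(A)^{1/2}+\|A\|_2\big).      \eqno(2.2.1)
$$
If $f_p$ is a measurable family of functions, bounded in $C^\infty$, then
$$
n^2\int\|[T(f_p),A]k_p\|^2d\mu(p)\lesssim S(A)+\|A\|_2^2 .     \eqno(2.2.2)
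$$
\end{lemma}

Differentiate $T(e^{it\xi\cdot x})e^{-it\xi\cdot X}$ in $t$ and use (2.1.2).
This gives $T(e^{i\xi\cdot x})=e^{i\xi\cdot X}+O((1+|\xi|)^{K+1}/n)$. Since
$\|[e^{i\xi\cdot X},A]\|_2\le\|[\xi\cdot X,A]\|_2$, we obtain (2.2.1) for
$e^{i\xi\cdot x}$ with a constant polynomial in $\xi$. Extend $f$ to a smooth
periodic function on ${\mathbb R}^d$ and sum its Fourier series, increasing
$K$. For (2.2.2) bound each Fourier coefficient by its supremum over $p$, and
use Minkowski's inequality and (2.1.6). \qed

Suppose that $h=h'$. By Moser's theorem we may identify $(\Sigma,\omega)$ with
$(\Sigma',\omega')$. The bundles $L$ and $L'$ then differ by a flat bundle.
The time-one flow of the symplectic vector field dual to a closed 1-form
changes the holonomies of $L$ by the exponentials of its periods. We may
therefore suppose that $L=L'$ as bundles with connection.

Charles~\cite[Section~3]{Cha} proves that two quantizations with the same
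$(\Sigma,\omega,L)$, arbitrary compatible complex structures and smoothly
isomorphic auxiliary bundles are related by unitaries with
$UT(f)U^*=T'(f)+O(1/n)$ for each smooth $f$. By Lemma~1,
$$
S'(UAU^*)\lesssim S(A)+\|A\|_2^2 .                             \eqno(2.2.3)
$$
Since $S(X^a)$ is bounded, this proves the first statement of the theorem. It
also shows that in proving (1.2) either surface may be replaced by any other of
the same genus.

\subsection{Symbols}

We show next that a matrix of moderate action is close to the Toeplitz
operator of its symbol. Estimates of this kind in the operator norm were
obtained for coadjoint orbits by Rieffel~\cite{Rie}.

\begin{lemma}
If $A$ is hermitian and $\|A\|\lesssim1$ then
$$
\|\nabla\tilde A\|_{L^2}^2+n\|A-T(\tilde A)\|_2^2
\lesssim n\int\|(A-\tilde A(p))k_p\|^2d\mu\lesssim1+S(A).      \eqno(2.3.1)
$$
\end{lemma}

We have $d\tilde A=2\,\mathrm{Re}\langle(dP_p)k_p,(A-\tilde A(p))k_p\rangle$.
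For any matrix $B$, (2.1.4) gives
$$
\tr B^*(A-T(\tilde A))
=\int\langle Bk_p,(A-\tilde A(p))k_p\rangle\rho_n\,d\mu .
$$
The first inequality follows from these identities, the bound on $dP_p$ and
(2.1.6).

For the second we construct an approximate annihilation operator at each
point. Let $z_p$ be a smooth function which on a disc of fixed size about $p$
is a holomorphic coordinate $z$, with $z=0$ and $\omega=i\,dz\wedge d\bar z$
at $p$. Let $\chi_p$ be a real function vanishing on a smaller disc. Choose
them so that $q_p=|z_p|^2+\chi_p^2\gtrsim\dist(\cdot,p)^2$ and so that both
families are bounded in $C^\infty$. Set $a_1=T(\bar z_p)$ and
$a_2=T(\chi_p)$. By (2.1.2),
$$
a_1^*a_1+a_2^*a_2=T(q_p-\gamma_p/n)+O(n^{-2}),\qquad\gamma_p(p)=1,
                                                               \eqno(2.3.2)
$$
with $\gamma_p$ bounded in $C^\infty$. By (2.1.5) the terms of order $1/n$ in
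the expectation of (2.3.2) in $k_p$ cancel. Hence $\|a_jk_p\|\lesssim1/n$.

Now let $\psi\in\H_n$ vanish at $p$. Fix a large $R$ and consider the disc
$|z|\le R/\sqrt n$. In a suitable holomorphic frame $|\psi|^2d\mu$ is
proportional there to $(1+o(1))|F(z)|^2e^{-n|z|^2}d^2z$, where $F$ is
holomorphic and $F(0)=0$. The monomials are orthogonal for every radial weight.
For $z^j$ the mean of $u=n|z|^2$ on the disc is its mean for the measure
$u^je^{-u}du$ on $[0,R^2]$. This increases with $j$, and for $j=1$ it exceeds
$7/4$ if $R$ is large. Outside the disc $nq_p-\gamma_p\ge1$ for large $n$.
Therefore $\int(nq_p-\gamma_p)|\psi|^2d\mu\ge\frac12\int|\psi|^2d\mu$,
uniformly in $p$, and so
$$
\|\psi\|^2\lesssim n\big(\|a_1\psi\|^2+\|a_2\psi\|^2\big).
$$
Apply this to $\psi=(A-\tilde A(p))k_p$, which is orthogonal to $k_p$ and
satisfies $a_j\psi=[a_j,A]k_p+O(1/n)$. Integration over $p$ and (2.2.2)
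complete the proof. \qed

\subsection{Unequal genera}

We now prove the lower bound. By symmetry we may suppose that $h<h'$. There is
then no map $\Sigma\to\Sigma'$ of degree one, because such a map would be
injective on first cohomology. We shall show that this forces a fixed amount of
action at each of $\log n$ length scales.

We may suppose that $M=1+\E_n(U)\lesssim\log n$. Set $Q(f)=U^*T'(f)U$ and
$B^i=Q(y^i)$. The symbols $b^i=\tilde B^i$ define a smooth bounded map $b$ from
$\Sigma$ to the euclidean space containing $\Sigma'$. For each $p$ the
functional $f\mapsto\widetilde{Q(f)}(p)$ is a probability measure on $\Sigma'$
with barycentre $b(p)$. By (2.1.2) its variance is
$$
V(p)^2=\sum_i\|(B^i-b^i(p))k_p\|^2+O(1/n).
$$
Lemma~2 therefore gives
$$
\|\nabla b\|_{L^2}^2\lesssim M,\qquad
\|V\|_{L^2}^2+\sum_i\|B^i-T(b^i)\|_2^2\lesssim M/n .           \eqno(2.4.1)
$$
For a fixed Lipschitz function $\Phi$ we also have
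$$
\dist(b,\Sigma')\le V,\qquad
|\widetilde{Q(\Phi\circ y)}-\Phi(b)|\lesssim V .               \eqno(2.4.2)
$$
For $0<\delta\le1$ let $b_\delta=e^{\delta^2\Delta}b$ be the smoothing of $b$
by the heat kernel. Then $|b_\delta|_j\lesssim\delta^{-j}$ and
$\|b-b_\delta\|_{L^2}\lesssim\delta\sqrt M$.

We first show that $b$ preserves area in a weak sense. Let $\pi^{ij}$ be smooth
compactly supported extensions of the brackets $\{y^i,y^j\}$. We claim that
there is a $\kappa>0$ such that
$$
\Big|\int\phi\,\big(\{b^i,b^j\}-\pi^{ij}(b)\big)d\mu\Big|
\lesssim n^{-\kappa}|\phi|_K                                   \eqno(2.4.3)
$$
for all smooth $\phi$. To see this we compute
$I=\tr\big(T(\phi)\,in[B^i,B^j]\big)$ in two ways. By (2.1.3) on $\Sigma'$,
(2.1.6) and (2.4.2),
$$
I=\int\phi\,\pi^{ij}(b)\,d\mu+O\big(|\phi|_0\sqrt{M/n}\big).
$$
On the other hand $I=\tr\big(in[T(\phi),B^i]B^j\big)$. For
$\delta\ge n^{-1/2}$ we have $\|B^j-T(b^j_\delta)\|_2\lesssim\delta\sqrt M$.
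By Lemma~1 we may replace $B^j$ by $T(b^j_\delta)$ with an error
$O(M\delta|\phi|_K)$. What remains is
$$
\tr\big(B^i\,in[T(b^j_\delta),T(\phi)]\big)
=\int b^i\{b^j_\delta,\phi\}\,d\mu+O(n^{-1}\delta^{-K}|\phi|_K).
$$
The last integral equals $\int\phi\{b^i,b^j_\delta\}d\mu$. It differs from
$\int\phi\{b^i,b^j\}d\mu$ by
$\int(b^j_\delta-b^j)\{\phi,b^i\}d\mu=O(M\delta|\phi|_1)$. The choice
$\delta=n^{-1/(K+1)}$ proves (2.4.3).

We now let $\delta$ vary. Write $g=b_\delta$ and $w=b-g$, and measure the
action at the scale $\delta$ by
$$
e(\delta)=\delta^{-2}\|w\|_{L^2}^2+\delta^{-1}\|(-\Delta)^{1/4}w\|_{L^2}^2 .
$$
The integral $\int_0^\infty(1-e^{-u^2})^2(u^{-2}+u^{-1})\,du/u$ is finite.
Expansion in eigenfunctions of $\Delta$ therefore gives
$$
\int_0^1e(\delta)\,\frac{d\delta}{\delta}
\lesssim\|\nabla b\|_{L^2}^2\lesssim M .                       \eqno(2.4.4)
$$
It is enough to show that for large $n$
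$$
e(\delta)\ge e_0>0\qquad\hbox{whenever}\quad
n^{-\kappa/2K}\le\delta\le1 ,                                  \eqno(2.4.5)
$$
with $e_0$ independent of $n$ and $U$. Suppose on the contrary that
$e=e(\delta)$ is small for some such $\delta$.

If $g$ is at a distance $\varrho$ from $\Sigma'$ at some point, it is at a
distance at least $\varrho/2$ on a disc of radius comparable to
$\varrho\delta$. Thus
$$
\varrho^4\delta^2\lesssim\|w\|_{L^2}^2+\|V\|_{L^2}^2\lesssim\delta^2e+M/n ,
$$
and $g$ is uniformly close to $\Sigma'$. Its composition with the
nearest-point projection is a smooth map $\Sigma\to\Sigma'$. Let $\Omega$ be a
compactly supported 2-form which near $\Sigma'$ is the pull-back of $\omega'$
by this projection. The degree of the map is
$$
\deg=\sum_{i<j}\int\Omega_{ij}(g)\{g^i,g^j\}\,d\mu .           \eqno(2.4.6)
$$

We wish to replace $\{g^i,g^j\}$ here by $\{b^i,b^j\}$. Set
$\phi=\Omega_{ij}(g)$, so that $|\nabla\phi|\lesssim|\nabla g|$ and
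$|\phi|_K\lesssim\delta^{-K}$. The terms linear in $w$ are bounded by
$$
\Big|\int w^i\{g^j,\phi\}\,d\mu\Big|
\lesssim\|w\|_{L^2}\|\nabla g\|_{L^4}^2
\lesssim\|w\|_{L^2}\|\Delta g\|_{L^2}
\le\delta^{-2}\|w\|_{L^2}^2\le e .
$$
We have used the Gagliardo--Nirenberg inequality, the boundedness of $g$ and
the inequality $u^2e^{-u^2}\le1-e^{-u^2}$. For the quadratic term note that
the antisymmetric operator $\{\,\cdot\,,\phi\}$ has norm $O(1/\delta)$ from
$H^1$ to $L^2$. By duality and interpolation the same bound holds from
$H^{1/2}$ to $H^{-1/2}$. Hence
$$
\Big|\int w^i\{w^j,\phi\}\,d\mu\Big|
\lesssim\delta^{-1}\|w\|_{H^{1/2}}^2\lesssim e .
$$
From (2.4.3) and (2.4.6) we now obtain
$$
\deg=\sum_{i<j}\int\Omega_{ij}(g)\,\pi^{ij}(b)\,d\mu+O(e+n^{-\kappa/2}).
$$
Since $\sum_{i<j}\Omega_{ij}\pi^{ij}=1$ on $\Sigma'$, the sum of the
integrands is $1+O(|w|+V)$. For small $e$ and large $n$ the integer $\deg$ is
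therefore 1, which is impossible. This proves (2.4.5) and the lower bound in
(1.2).

\section{Transitions between fuzzy surfaces}

To prove the upper bound we shall identify every fuzzy surface with the fuzzy
sphere. The identification is built one cell at a time. Each new cell is
created at one point of the surface and pushes the older cells towards a graph
which carries all the handles. On the sphere this graph becomes the south pole.

\subsection{Genus zero}

On the sphere let $\theta$ be the longitude and $s\in[0,1]$ the fraction of
the area measured from the south pole. Then $\omega=ds\wedge d\theta$, and
$\zeta=\sqrt{s/(1-s)}\,e^{i\theta}$ is a holomorphic coordinate. We take
$L={\cal O}(1)$ and $L_0={\cal O}(-1)$, and write $T^0$ and $S_0$ for the
quantization and the action. The normalized monomials $\zeta^k$, $0\le k<n$,
form a basis $e_k$. We call $k$ the level. The density of $e_k$ is proportional
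to $s^k(1-s)^{n-1-k}$ and is concentrated near $s=k/n$. With
$$
Ne_k=ke_k,\qquad J_+e_k=\sqrt{(k+1)(n-1-k)}\,e_{k+1},\qquad J_-=J_+^*,
$$
the action $S_0(A)$ is comparable to
$$
n^{-1}\big(\|[J_+,A]\|_\HS^2+\|[J_-,A]\|_\HS^2+\|[N,A]\|_\HS^2\big).
$$

We regard a matrix of size $m\le n$ as an $n\times n$ matrix supported on the
first $m$ levels. On these levels $J_\pm$ and $N$ have norm $O(\sqrt{nm})$.
Any such matrix $R$ therefore satisfies
$$
S_0(R)^{1/2}\lesssim m\|R\| .                                  \eqno(3.1.1)
$$

A smooth matrix satisfies a better estimate. Let $G$ be supported in
$0.2\le s\le0.3$. Up to a negligible multiple of $|G|_0$, the matrix
$T^0_m(G)$ equals its compression $\Gamma$ to the levels between $0.17m$ and
$0.35m$. Uniformly in $n\ge m$ we have
$$
S_0(\Gamma)^{1/2}\lesssim|G|_1 .                               \eqno(3.1.2)
$$
Indeed, by rotation invariance the commutator of $T^0_m(G)$ with a spin matrix
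of size $m$ is the quantization of a derivative of $G$. Its Hilbert--Schmidt
norm is $O(\sqrt m\,|G|_1)$, and the same is then true for $\Gamma$. On the
levels $k\le m/2$ we have $J_+=J_+^{(m)}u(N)$, where $J_+^{(m)}$ is the raising
operator of size $m$ and $u(k)^2=(n-1-k)/(m-1-k)$. Here $u=O(\sqrt{n/m})$,
$u'=O(m^{-1}\sqrt{n/m})$ and $\|J_+^{(m)}\|\le m$. Since
$\|[u(N),\Gamma]\|_\HS\le\sup|u'|\,\|[N,\Gamma]\|_\HS$, the Leibniz rule gives
$\|[J_+,\Gamma]\|_\HS\lesssim\sqrt n\,|G|_1$. The same holds for $J_-$, and
(3.1.2) follows.

\subsection{Higher genera}

Let $h\ge1$. Open the south pole into the circle $s=0$ and divide this circle
into $4h$ equal arcs. Glue the arcs in the usual pattern
$a_1b_1a_1^{-1}b_1^{-1}\cdots$ by maps $\theta\mapsto c-\theta$. The flat
coordinates continue across an arc by $(\theta,s)\mapsto(c-\theta,-s)$.

The division points become a single point $o$, at which $d\theta^2+ds^2$ has a
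cone of angle $4h\pi$. If $(R,\varphi)$ are polar coordinates on the cone, we
take $(\sqrt{2h}R,\varphi/2h)$ as polar coordinates of a smooth chart. This
change of coordinates is homogeneous of degree one. It preserves $\omega$ and
the Euler vector field. At a distance $\varrho$ from $o$ its $j$-th
derivatives, and those of its inverse, are $O(\varrho^{1-j})$. We obtain a
smooth symplectic surface $\Sigma$ of genus $h$.

Let $\alpha$ be a smooth nonincreasing function equal to $1/2$ on
$(-\infty,0]$ and to $0$ on $[\ell,\infty)$. Let $\beta$ be a smooth function
with values in $[0,1]$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Measure
$\theta$ from the nearest division point, and for small $r$ set
$$
H=\theta s\,\alpha(\log|\theta/r|)\,\beta(s/r),\qquad
vF=-s\,\partial_sF+\{F,H\}.                                    \eqno(3.2.1)
$$
We take $r$ so small that the supports about different division points are
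disjoint and lie in $s<0.05$. Both expressions are invariant under the gluing.
Near $o$ we have $H=\theta s/2$ and
$v=-\frac12(\theta\partial_\theta+s\partial_s)$. Hence $v$ is smooth away from
the north pole, and its Lie derivative of $\omega$ is $-\omega$. Two functions
of the form $H$ differ by a smooth function on $\Sigma$.

A fixed $v$ would eventually stretch the arcs too much, so we let $r$ shrink.
Fix an integer $K'$ and a number $0<\epsilon<1/4$, and choose $\alpha$ with
$|\alpha'|\le\epsilon/K'$. Let $H_t$ and $v_t$ be given by (3.2.1) with
$r=r(t)=r_0e^{-\epsilon t}$, $t\ge0$. Let $\Psi_{t,t'}$ be the flow of $v_t$
from the time $t$ to the time $t'\ge t$.

\begin{lemma}
For $1\le j\le K'$ the $j$-th derivatives of $\Psi_{t,t'}$ on $s\le1/2$ are
$O(e^{2(j-1)\epsilon t})$, uniformly in $t'$. In particular the maps
$\Psi_{t,t'}$ are uniformly Lipschitz.
\end{lemma}

In the variables $(\hat\theta,\hat s)=(\theta,s)/r(t)$ the flow is autonomous.
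Outside the box $Z=\{|\hat\theta|\le e^\ell,\ \hat s\le2\}$ it is linear, with
$\theta$ constant and $\dot s=-s$. The box
$Z_0=\{|\hat\theta|\le1,\ \hat s\le1\}$ is mapped into itself, and there
$\Psi$ is a linear contraction in the smooth chart. We may thus suppose that
the initial point is not in $Z_0$. Everywhere $\dot{\hat s}\le-\hat s/4$, and
outside $Z$ the value of $|\hat\theta|$ does not decrease.

A trajectory has consequently at most three stages. It is linear until a time
$t_1\le2t+O(1)$, at which $\hat s\le2$. It then remains in $Z\setminus Z_0$
until a time $t_2$. After this it either stays in $Z_0$ or is linear with
$|\theta|\ge r(t_2)$. Any stage may be empty, and we truncate $t_1$ and $t_2$
at $t'$.

The second stage spends a bounded time in $\hat s\ge1$. For the rest of it
$u=\log|\hat\theta|$ lies in $[0,\ell]$ and
$$
\dot u=\epsilon-\alpha(u),\qquad
\dot{\hat s}=-\big(1-\epsilon-\alpha(u)-\alpha'(u)\big)\hat s .
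$$
The first equation has Lipschitz constant at most $\epsilon/K'$. By Gronwall's
inequality and induction, the $j$-th derivatives of $u$ with respect to its
initial value are $O(e^{j\epsilon(t_2-t_1)/K'})$. Integration of the second
equation gives the same bound for $\hat s$. Let $\Phi$ be the map of the second
stage in the rescaled variables. We have shown that its $j$-th derivatives obey
this bound, which is at most $O(r(t_1)/r(t_2))$.

In flat coordinates the second stage is $r(t_2)\Phi(\,\cdot\,/r(t_1))$. We pass
to the smooth atlas on entering $Z_0$ or, if this does not happen, at the end
of the trajectory. In either case the distance from $o$ is then at least
$r(t_2)$. By homogeneity, the change of chart and any intervening linear motion
compose $\Phi$ with a map of bounded derivatives. The resulting $j$-th
derivatives are therefore $O(r(t_1)^{1-j})$. The same bound holds for the
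linear contractions and for the initial change of chart, which is made at a
distance at least $r(t)\ge r(t_1)$ from $o$. It is preserved under composition,
and $r(t_1)^{-1}\lesssim e^{2\epsilon t}$. \qed

\subsection{Adding a cell}

We quantize $\Sigma$ before choosing $K'$ and $\epsilon$. Fix one pair
$H_*,v_*$ of the form (3.2.1) and set $\lambda=-\omega(v_*,\cdot)$. Then
$d\lambda=\omega$, and $\lambda=s\,d\theta$ on the cap $s>0.1$. Give the cap
the complex structure of the sphere and extend it compatibly with $\omega$.
Away from the north pole let $L$ be the trivial bundle with connection
$d-i\lambda$. On the cap identify it with ${\cal O}(1)$ by sending $1$ to
$\zeta^0/|\zeta^0|$, where $\zeta^0$ is the section of level zero. Let $L_0$ be
any hermitian line bundle of degree $h-1$ with a connection which agrees on the
cap with that of ${\cal O}(-1)$. The connections define holomorphic structures.
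By Section~2.2 it suffices to treat this model, with any embedding $x$.

On the cap an element of $\H_m$ is a Laurent series
$\sum_{k<m}c_k\zeta^k$, whose terms are orthogonal on every zone. For
$0.15m\le k<m$ the normalized monomial is exponentially small near $s=0.1$.
Cut it off there, project it onto $\H_m$ and orthonormalize. By H\"ormander's
$L^2$ estimate the resulting vectors $\psi_k$ differ negligibly from the
monomials. A unit vector orthogonal to all the $\psi_k$ has negligible mass in
$s\ge0.16$, since the terms with $k<0.15m$ have exponentially more mass below
that latitude than above it. We draw two conclusions.
\begin{itemize}
\item If $G$ is supported in $s\ge0.2$ then $T_m(G)$ agrees with $T^0_m(G)$ up
to a negligible term, when $\psi_k$ is identified with $e_k$.
\item If $F$ is supported in $s\le0.3$ then $T_m(F)\psi_k$ is negligible for
$k\ge0.35m$.
\end{itemize}
These errors are proportional to $|G|_0$ and $|F|_0$. In what follows a
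constant $C$ in an exponent depends on the number of derivatives considered,
but not on $\epsilon$.

\begin{lemma}
For large $m$ there are isometries $\iota_m:\H_m\to\H_{m+1}$ with the
following properties. The vectors $\iota_m\psi_k-\psi_k$, for $0.16m\le k<m$,
and $\iota_m^*\psi_m$ are negligible. If $F$ is supported in $s\le0.3$ and
$t=\log m$ then
$$
T_{m+1}(F)=\iota_mT_m\big(F+m^{-1}v_tF+m^{-2}D_tF\big)\iota_m^*
+O(m^{-3+C\epsilon}|F|_K).                                     \eqno(3.3.1)
$$
Here $D_t$ is a differential operator of fixed order. Its coefficients and
their derivatives in space and time are $O(e^{C\epsilon t})$.
\end{lemma}

Let $\sigma$ be a smooth section of $L$ which equals $1$ for $s\le0.9$ and is a
positive function of $s$ times $\zeta^0$ on the cap. Let $W:\H_m\to\H_{m+1}$ be
multiplication by $\sigma$ followed by projection. This is a Toeplitz operator
for the auxiliary bundle $L_0\oplus(L\otimes L_0)$, so (2.1.2) applies to it.
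By rotation invariance on the cap, $W$ and $W^*$ map $\psi_k$ to a positive
multiple of $\psi_k$ for $0.16m\le k<m$, and $W^*$ annihilates $\psi_m$, all
up to negligible terms.

Define $W_1\psi_k=\psi_k$ for $0.7m\le k<m$, and $W_1=W$ on the orthogonal
complement of these vectors. We have $W^*W=T_m(|\sigma|^2)+O(1/m)$, and
$T_m(1-|\sigma|^2)$ is negligible on that complement. Hence
$W_1^*W_1=1+O(1/m)$. The isometry $\iota=W_1(W_1^*W_1)^{-1/2}$ acts on the
$\psi_k$ as required.

Let $q(u)$ be the cubic Taylor polynomial of $u^{-1/2}$ at $u=1$, and set
$W_2=Wq(W^*W)$. Up to negligible terms, the levels $k\ge0.7m$ split off from
both $W$ and $W_1$ and are annihilated by the quantizations of $F$. In a
product with $T_{m+1}(F)$ or $T_m(F)$ we may therefore replace $\iota$ by
$W_2$, with an error $O(m^{-4}|F|_0)$. Repeated use of (2.1.2) gives
$$
\iota^*T_{m+1}(F)\iota=T_m\big(F+m^{-1}D^{(1)}F+m^{-2}D^{(2)}F\big)
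+O(m^{-3}|F|_K),
$$
with fixed differential operators $D^{(1)}$ and $D^{(2)}$.

To find $D^{(1)}$ we use the covariant form of (2.1.3). On the support of $F$
the principal symbol of $W_2$ is $\sigma$, and
$$
dF\wedge\nabla\sigma=-i(dF\wedge\lambda)\sigma=i(v_*F)\,\omega\,\sigma .
$$
Thus $T_{m+1}(F)W_2=W_2T_m(F+m^{-1}v_*F)+O(m^{-2}|F|_K)$, and so
$D^{(1)}=v_*$.

Finally set $\iota_m=\iota\exp(iT_m(H_t-H_*))$. The function $H_t-H_*$ is
bounded and supported in $s<0.05$, so the exponential changes the $\psi_k$
negligibly. The derivatives of this function are $O(e^{C\epsilon t})$. Expand
the conjugation by the exponential up to the double commutator. By (2.1.3) the
remainder, which is bounded by a triple commutator, is
$O(m^{-3+C\epsilon}|F|_K)$. The first commutator adds $\{F,H_t-H_*\}$ to
$v_*F$, giving $v_tF$, and the terms of order $m^{-2}$ define $D_t$. Since
$T_{m+1}(F)\psi_m$ is negligible, $T_{m+1}(F)$ equals its compression to the
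range of $\iota_m$ up to a negligible term. This proves (3.3.1). \qed

\subsection{Smooth transitions}

Fix a large $m_0$ and regard the $\iota_m$ as inclusions
$\H_{m_0}\subset\H_{m_0+1}\subset\cdots\subset\H_n$. Choose any orthonormal
basis $e_0,\dots,e_{m_0-1}$ of $\H_{m_0}$. For $m\ge m_0$ let $e_m$ be a unit
vector of $\H_{m+1}$ orthogonal to $\H_m$, with its phase chosen so that
$e_m-\psi_m$ is negligible. By Lemma~4, $e_k-\psi_k$ is negligible in $\H_m$
for $0.17m\le k<m$. The basis $e_k$ identifies $\H_n$ with the Hilbert space of
the fuzzy sphere.

Let $\chi(s)$ be smooth, equal to 0 for $s\le0.2$ and to 1 for $s\ge0.3$. For
each coordinate $x^a$ we have, up to a negligible term,
$$
X^a=T^0_n(\chi x^a)+A^a,\qquad A^a=T_n((1-\chi)x^a).           \eqno(3.4.1)
$$
The function $\chi x^a$ is smooth on the sphere. The matrix $A^a$ is bounded
and, up to a negligible term, supported on the levels below $0.35n$. We claim
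that
$$
S_0(A^a)\lesssim\log n .                                       \eqno(3.4.2)
$$

To prove this we solve (3.3.1) backwards from $m=n$. On $s\le1/2$ define
\begin{align*}
f_t&=x^a\circ\Psi_{t,\log n},\\
\Theta_t&=\tfrac12\partial_t^2f_t-\tfrac12\partial_tf_t
          +v_t\partial_tf_t+D_tf_t,\\
g_t&=\int_t^{\log n}e^{t-\tau}\,\Theta_\tau\circ\Psi_{t,\tau}\,d\tau .
\end{align*}
Then $(\partial_t+v_t)f_t=0$ and $(\partial_t+v_t-1)g_t=-\Theta_t$. We take
$K'$ to exceed the finite number of derivatives used below, and then take
$\epsilon$ so small that every exponent $C\epsilon$ is less than $1/2$. By
Lemma~3 and the two transport equations, $|f_t|_1\lesssim1$ and the required
derivatives of $f_t$ and $g_t$ are $O(e^{C\epsilon t})$, uniformly in $n$.

Set $F_m=(1-\chi)(f_t+g_t/m)$ with $t=\log m$, so that $F_n=(1-\chi)x^a$. Use
Taylor's formula with $\log(m+1)=t+m^{-1}-\frac12m^{-2}+O(m^{-3})$. The two
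transport equations cancel the terms of order $m^{-1}$ and $m^{-2}$, except
those in which $\chi$ is differentiated. Hence, in the supremum norm,
$$
(1+m^{-1}v_t+m^{-2}D_t)F_{m+1}=F_m+m^{-1}G_m+O(m^{-3+C\epsilon}).
$$
Here $G_m$ is supported in $0.2\le s\le0.3$ and equals
$-(v_t\chi)f_t+O(m^{-1+C\epsilon})$ in $C^1$. In particular
$|G_m|_1\lesssim1$. Let $\Gamma_m$ be the matrix associated with $G_m$ in
Section~3.1. Iteration of (3.3.1) gives
$$
A^a=T_{m_0}(F_{m_0})+\sum_{m=m_0}^{n-1}\big(m^{-1}\Gamma_m+R_m\big),
                                                               \eqno(3.4.3)
$$
where $R_m$ is supported on the first $m+1$ levels and
$\|R_m\|\lesssim m^{-5/2}$.

By (3.1.1) the first term and the sum of the $R_m$ have bounded action. Group
the terms $m^{-1}\Gamma_m$ according to $2^j\le m<2^{j+1}$. By (3.1.2) each
group has bounded action. The commutators of $\Gamma_m$ with the spin matrices
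are supported on the levels between $0.17m-1$ and $0.35m+1$. Groups whose
indices differ by more than 3 are therefore orthogonal for the quadratic form
$S_0$. There are $O(\log n)$ groups, which proves (3.4.2).

Apply the same construction to $\Sigma'$, and then rotate the sphere so as to
exchange its poles. Up to a negligible term $Y^i$ becomes the quantization of a
smooth function on the sphere plus a bounded matrix $A'^i$. This matrix is
supported on the levels above $0.6n$ and satisfies $S_0(A'^i)\lesssim\log n$.
For a surface of genus zero we simply take $A^a$ or $A'^i$ to vanish. The
commutator $[A^a,A'^i]$ is negligible. Lemma~1 on the sphere bounds the other
three terms of $[X^a,Y^i]$, and we obtain
$$
n\|[X^a,Y^i]\|_2\lesssim1+S_0(A^a)^{1/2}+S_0(A'^i)^{1/2}
\lesssim\sqrt{\log n}.
$$
This is the upper bound in (1.2), and the theorem is proved.

We can now return to the transition of~\cite{MS}. Identify the two algebras by
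$U$ and let $S_p=(1-p)S+pS'$ be the interpolating action. For every
$p\in[0,1]$,
$$
\sum_aS_p(X^a)+\sum_iS_p(Y^i)=\E_n(U)+O(1).                    \eqno(3.4.4)
$$
For any two distinct genera the least possible value of this total is of order
$\log n$. With the identification just constructed, Lemma~1 shows that every
smooth field on either surface has action $O(\log n)$ throughout the
transition.

Conversely, let $h\ne h'$ and let $U_n$ be any sequence of identifications. The
continuous seminorms $f\mapsto S'(U_nT_n(f)U_n^*)^{1/2}$ on $C^\infty(\Sigma)$
are unbounded at one of the $x^a$. By the Banach--Steinhaus theorem they are
unbounded outside a meagre set. In this precise sense a generic smooth field of
one genus has infinite action for every other.

\section{$D$-branes}

In the matrix description of branes~\cite{dHN,BFSS} the bosonic potential of a
configuration $Z^A$ is proportional to $\sum_{A<B}\|[Z^A,Z^B]\|_\HS^2$. For a
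single fuzzy surface it is of order $1/n$. Consider a configuration
$Z=(UX^aU^*,Y^i)$ whose projections onto two orthogonal subspaces are given
fuzzy surfaces. By (2.1.3) its potential is $(\E_n(U)+O(1))/n$. The minimum
over $U$ is thus of order $1/n$ when the two projections have the same genus,
and of order $(\log n)/n$ when they do not.

We have determined only the order of this minimum. Whether
$\min_U\E_n(U)/\log n$ has a limit remains open, as does the problem raised
in~\cite{MS} of deriving the parameter $p$ from a field equation.

\end{document}
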